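\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{propn}{Proposition}[section]
\newtheorem{thm}[propn]{Theorem}
\newtheorem{lemma}[propn]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[propn]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}

\newcommand{\A}{\mathsf{A}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\init}{\mathfrak{h}}
\newcommand{\noise}{\mathsf{k}}
\newcommand{\khat}{\widehat{\mathsf{k}}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Int}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Rplus}{\mathbb{R}_+}
\newcommand{\ve}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\otol}{\mathbin{\overline{\otimes}}}
\newcommand{\wh}{\widehat}
\newcommand{\jt}{\widetilde{\jmath}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
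\DeclareMathOperator{\Dom}{Dom}
\numberwithin{equation}{section}

\begin{document}

\title{Quantum Feynman--Kac formulae as product formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the quantum Feynman--Kac theorem of Belton,
Lindsay and Skalski, for an arbitrary quantum stochastic flow on a
von~Neumann algebra. The perturbed semigroup is obtained as a limit of
powers of explicit completely bounded maps, and its generator is read
off from a telescoping sum. The It\^o isometry is the only stochastic
calculus used, and no differential equation for the flow is needed.
The same approximation yields the multiplier-cocycle identity and the
perturbation theorem for flows.
\end{abstract}

\maketitle

\section*{Introduction}

The use of cocycles to perturb quantum Markov semigroups goes back to
Accardi (\cite{Acc}). Lindsay and Sinha (\cite{LiS}), and then Bahn
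and Park (\cite{BP}), obtained first-order perturbations in this way,
for flows driven by classical Brownian motion; flows with bounded
structure maps were perturbed by Evans and Hudson (\cite{EvH}). The
general result is due to Belton, Lindsay and Skalski (\cite{BLS1},
Theorem~8.1). It applies to every quantum stochastic flow $j$ on a
von~Neumann algebra, with no assumption of separability or Markov
regularity, and it identifies the perturbed generator on the whole
domain of the stochastic derivative $\theta$ of $j$.

The proof in \cite{BLS1} solves a quantum stochastic differential
equation for the multiplier, derives the cocycle identity by moving
shifts through quantum stochastic integrals, and computes with the
quantum It\^o product formula. It also relies on two theorems of
Lindsay, quoted there as Theorems~1.10 and~1.11, which show that the
flow satisfies a differential equation on $\Dom\theta$ and relate
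stochastic derivatives to semigroup generators. The vacuum-adapted
treatment in \cite{BLS2} lightens the analysis. It keeps the shift
lemma, needs the It\^o formula for a product of three integrals, and
takes the differential equation for the flow as a hypothesis. An
extension to $C^*$-algebras, again by stochastic calculus, is given
in \cite{BW}.

Here the theorem is proved without the product formula, the shift
lemma or the equation for the flow. Let $T_{1,h}$ and $T_{2,h}$ be
single Euler steps, of length $h$, for the two multipliers acting on
the vacuum, and set
\[
C_h(x) := T_{1,h}^*\, j_h(x)\, T_{2,h}.
\]
An Euler step involves only the vacuum and the constant one-particle
vectors over $[0,h[$, and these are exactly the vectors used to define
$\theta$. The derivative of $C_h(x)$ at $h=0$ is therefore immediate
from that definition. On the other hand, the cocycle property of $j$
shows that $C_h^n$ is the compression of $j_{nh}$ by $n$ Euler steps.
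The Euler scheme converges, by a contraction argument, so the powers
of $C_h$ converge too. The semigroup law, the norm bound and the
generator all pass to the limit.

The idea of deriving a Feynman--Kac formula from a product formula is
Nelson's (\cite{Nel}); product integrals appear in the noncommutative
setting in \cite{HIP}. Our limit has the form of Chernoff's formula
(\cite{Che}), but his theorem requires a core, whereas $\Dom\theta$ is
not even assumed to be dense. The scaling is the one used for quantum
random walks (\cite{LP},\cite{Bel},\cite{BGL}). The closest precedent
for the method appears to be the construction of units in product
systems by Liebscher and Skeide (\cite{LSk}), who take limits of
similar products when the generators are bounded. The equation which
we discretise is the multiplier equation of \cite{BLS2}, applied to
the vacuum.

The paper is arranged as follows. Section~\ref{s:flows} contains the
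definitions, a continuity lemma and the It\^o integral.
Section~\ref{s:euler} treats the Euler scheme. The Feynman--Kac
theorem is stated and proved in Section~\ref{s:FK}.
Section~\ref{s:pert} is not needed for that proof; it shows that
Theorems~5.2 and~7.1 of \cite{BLS1} come from the same approximation.
The characterisation results in Section~6 of \cite{BLS1} play no part
in the Feynman--Kac theorem and are not considered. Beyond basic facts
on Fock space and von~Neumann algebras, the one result used without
proof is that a weakly continuous one-parameter semigroup of bounded
operators on a Banach space is strongly continuous (\cite{EN},
Theorem~I.5.8).

\medskip\noindent
\emph{General notation.} Inner products are linear on the right,
$\otol$ is the ultraweak tensor product, and
$\ket{\mathsf{H}} := B(\mathbb{C};\mathsf{H})$. The operator of
tensoring with a vector $\xi$ is written $E_\xi$, and its adjoint
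$E^\xi$. For an interval $J$ we put $f_J := 1_J f$, also when $f$ is a
constant. Step functions are right continuous and have finitely many
jumps. Given a step size $h>0$ we put $[s] := h\lfloor s/h\rfloor$;
for $h=0$ we put $[s] := s$. In proofs, $h\to0$ along an arbitrary
\emph{sequence} of positive numbers. Recall that ultraweakly
convergent sequences are bounded in norm.

\section{Flows and It\^o integrals}\label{s:flows}

Throughout, $\A\subset B(\init)$ is a von~Neumann algebra, $\noise$ is
a Hilbert space, $\khat := \mathbb{C}\oplus\noise$ and
$\wh c := (1,c)$ for $c\in\noise$. Let $\Fock_J$ be the symmetric Fock
space over $L^2(J;\noise)$, so that
$\Fock := \Fock_{\Rplus} = \Fock_{[0,t[}\ot\Fock_{[t,\infty[}$. The
exponential vectors $\ve(f)$, for $f$ in the space $\mathbb{S}$ of
compactly supported step functions, are linearly independent and total
in $\Fock$. We write $u\ve(f)$ for $u\ot\ve(f)$, and set
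\[
\Hil := \init\ot\Fock, \qquad
\Hil_t := \init\ot\Fock_{[0,t[}\ot\ve(0), \qquad
\M := \A\otol B(\Fock).
\]
The isometry $\Omega := E_{\ve(0)} : \init\to\Hil$ gives the vacuum
expectation $\mathbb{E} : \M\to\A$, $X\mapsto\Omega^*X\Omega$. For
$z\in B(\Fock)$, let $\sigma_r(z)\in\M$ act as the identity on
$\init\ot\Fock_{[0,r[}$ and as the shifted copy of $z$ on
$\Fock_{[r,\infty[}$.

\begin{defn}
A \emph{quantum stochastic flow} is a pointwise ultraweakly continuous
family of normal unital *-homomorphisms
$j_t : \A\to\A\otol B(\Fock_{[0,t[})\ot I\subset\M$ such that
\[
j_0(a) = a\ot I \quad\text{and}\quad j_{r+t} = J_r\circ j_t
\qquad (a\in\A,\ r,t\in\Rplus).
\]
Here $J_r$ is the normal unital *-endomorphism of $\M$ for which
$J_r(a\ot z) = j_r(a)\sigma_r(z)$.
\end{defn}

Let such a flow be given. The identity $J_{r+t} = J_r\circ J_t$ holds
on $\A\ot I$ and on $1\ot B(\Fock)$, and hence on $\M$. We write
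$\jt_s$ for $\mathrm{id}\otol j_s$, acting on columns or matrices over
$\A$.

For $t>0$, let $V_t : \noise\ot\init\to\Hil$ be the isometry
$c\ot u\mapsto u\ot t^{-1/2}c_{[0,t[}$, where $c_{[0,t[}$ is regarded
as a one-particle vector. Set
\begin{equation}\label{theta t}
W_t := \begin{bmatrix} t^{-1/2}\Omega & V_t \end{bmatrix}
\quad\text{and}\quad
\theta_t(x) := W_t^*\bigl(j_t(x) - x\ot I\bigr)W_t \in B(\khat)\otol\A.
\end{equation}
As in \cite{BLS1}, the \emph{stochastic derivative} $\theta(x)$ is the
ultraweak limit of $\theta_t(x)$ as $t\to0^+$, and $\Dom\theta$
consists of all $x\in\A$ for which this limit exists. Its entries are
named as follows:
\[
\theta(x) = \begin{bmatrix}
\mathcal{L}(x) & \delta^\dagger(x) \\ \delta(x) & \pi(x) - I_\noise\ot x
\end{bmatrix}.
\]
Since $j$ is unital, $\theta(1) = 0$.

\begin{lemma}\label{continuity}
\textup{(a)} Suppose that $s_n\to s$ in $\Rplus$, that $x_n\to x$
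ultraweakly in $\A$, and that $\xi_n\to\xi$ and $\eta_n\to\eta$ in
$\Hil$. Then
$\ip{\xi_n}{j_{s_n}(x_n)\eta_n}\to\ip{\xi}{j_s(x)\eta}$.

\textup{(b)} For $g\in\ket{\khat}\otol\A$, the operators
$\jt_s(g) : \Hil\to\khat\ot\Hil$ are strongly continuous in $s$, have
norm at most $\|g\|$ and map $\Hil_s$ into $\khat\ot\Hil_s$.
\end{lemma}

\begin{proof}
(a) For $X\in\M$ and $e,f\in\mathbb{S}$,
\[
E^{\ve(e)}J_s(X)E_{\ve(f)} =
E^{\ve(e_{[0,s[})}\,
j_s\bigl(E^{\ve(e(s+\cdot))}XE_{\ve(f(s+\cdot))}\bigr)\,
E_{\ve(f_{[0,s[})},
\]
as is clear when $X = a\ot z$. The four exponential vectors on the
right are norm continuous in $s$, so $s\mapsto J_s(X)$ is ultraweakly
continuous. The semigroup $\omega\mapsto\omega\circ J_s$ on $\M_*$ is
thus weakly continuous, and therefore strongly continuous. If
$\omega_n$ and $\omega$ are the vector functionals given by
$(\xi_n,\eta_n)$ and $(\xi,\eta)$, it follows that
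$\omega_n\circ j_{s_n}\to\omega\circ j_s$ in the norm of $\A_*$. As
$(x_n)$ is bounded and converges ultraweakly, (a) follows.

(b) We have $E^{\wh c}\,\jt_s(g) = j_s(E^{\wh c}g)$ and
$\jt_s(g)^*\jt_s(g) = j_s(g^*g)$. So $s\mapsto\jt_s(g)\eta$ is weakly
continuous and has continuous norm, bounded by $\|g\|\|\eta\|$. The
last claim holds because $\jt_s(g)$ acts trivially on
$\Fock_{[s,\infty[}$.
\end{proof}

We next recall the It\^o integral of Fock-space vectors
(\textit{cf}.~\cite{Mey}). For $r\le t$, define
\[
a_{r,t} : \noise\ot\Hil_r\to\Hil_t, \quad
c\ot\eta\ot\ve(0)\mapsto\eta\ot c_{[r,t[}
\qquad (\eta\in\init\ot\Fock_{[0,r[}).
\]
This is $(t-r)^{1/2}$ times an isometry, and its range is orthogonal
to $\Hil_r$. An \emph{integrand} is a locally bounded function
$s\mapsto\xi_s = (\xi^0_s,\xi^1_s)\in\khat\ot\Hil_s$ with finitely
many discontinuities in each bounded interval. If $\xi$ is constant on
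each interval $[t_i,t_{i+1}[$ of a partition of $[0,t[$, put
\[
\Int_t(\xi) := \int_0^t\xi^0_s\,ds + \sum_i a_{t_i,t_{i+1}}\xi^1_{t_i}.
\]
This does not depend on the partition. The terms of the sum are
orthogonal, so the sum has squared norm $\int_0^t\|\xi^1_s\|^2ds$;
this is the It\^o isometry. By the Cauchy--Schwarz inequality, and by
direct calculation,
\begin{align}
\|\Int_t(\xi)\|^2 &\le (1+t)\int_0^t\|\xi_s\|^2\,ds, \label{Ito}\\
\ip{v\ve(e)}{\Int_t(\xi)} &= \int_0^t\ip{\wh e(s)\ot v\ve(e)}{\xi_s}\,ds
\qquad (v\in\init,\ e\in\mathbb{S}). \label{weak Ito}
\end{align}
Any integrand $\xi$ is the limit in $L^2_{\mathrm{loc}}$ of the
integrands $s\mapsto\xi_{[s]}$ as $h\to0$. Hence $\Int_t$ extends
linearly to all integrands, with \eqref{Ito} and \eqref{weak Ito}
still valid. Moreover $\Int_t(\xi)$ lies in $\Hil_t$ and is continuous
in $t$.

\begin{defn}
Let $F\in B(\khat)\otol\A$. A \emph{perturbation process} for $F$ is a
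family of operators $(Y_t)_{t\ge0}$, defined on the span of the
vectors $u\ve(f)$, with the following properties. The map
$t\mapsto Y_tu\ve(f)$ is continuous. It is adapted, meaning that
$Y_tu\ve(f) = \eta\ot\ve(f|_{[t,\infty[})$ for some
$\eta\in\init\ot\Fock_{[0,t[}$ which depends on $f$ only through
$f_{[0,t[}$. Finally, for all $u,v\in\init$ and $e,f\in\mathbb{S}$,
\begin{equation}\label{QSDE}
\ip{v\ve(e)}{(Y_t-I)u\ve(f)} = \int_0^t
\ip{v\ve(e)}{j_s(E^{\wh e(s)}FE_{\wh f(s)})Y_su\ve(f)}\,ds.
\end{equation}
\end{defn}

\begin{rem}
Equation \eqref{QSDE} is the matrix-element form of
$dY_t = \jt_t(F)(I\ot Y_t)\,d\Lambda_t$, $Y_0 = I$. There is exactly
one perturbation process $Y^F$ for each $F$, namely the process called
$Y^{j,F}$ in \cite{BLS1}. Proposition~\ref{multiplier} includes a
proof of existence and uniqueness.
\end{rem}

\section{The Euler scheme}\label{s:euler}

For a column $g = \binom{k}{l}\in\ket{\khat}\otol\A$, where $k\in\A$
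and $l\in\ket{\noise}\otol\A$, the \emph{Euler step} of length $h>0$
is
\[
T_h(g) := \Omega(1+hk) + h^{1/2}V_hl = h^{1/2}W_h\binom{1+hk}{l}
\in\A\otol\ket{\Fock}.
\]
Given two columns $g_i = \binom{k_i}{l_i}$, define a normal completely
bounded map on $\A$ by
\[
C_h[g_1,g_2](x) := T_h(g_1)^*\,j_h(x)\,T_h(g_2),
\]
and for $x\in\Dom\theta$ set
\begin{align}
\gamma[g_1,g_2](x)
&:= \binom{1}{l_1}^{\!*}\theta(x)\binom{1}{l_2}
 + l_1^*(I_\noise\ot x)l_2 + k_1^*x + xk_2 \label{gamma}\\
&\phantom{:}= \mathcal{L}(x) + l_1^*\delta(x) + l_1^*\pi(x)l_2
 + \delta^\dagger(x)l_2 + k_1^*x + xk_2. \notag
\end{align}

\begin{lemma}\label{derivative}
If $x\in\Dom\theta$ then
$h^{-1}\bigl(C_h[g_1,g_2](x)-x\bigr)\to\gamma[g_1,g_2](x)$
ultraweakly as $h\to0$.
\end{lemma}

\begin{proof}
Write $j_h(x) = (j_h(x)-x\ot I) + x\ot I$. By \eqref{theta t}, and
because $\Omega$ and $V_h$ are isometries with orthogonal ranges which
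intertwine the actions of $x$,
\begin{align*}
C_h[g_1,g_2](x) = {}&
h\binom{1+hk_1}{l_1}^{\!*}\theta_h(x)\binom{1+hk_2}{l_2} \\
&+ (1+hk_1)^*x(1+hk_2) + h\,l_1^*(I_\noise\ot x)l_2.
\end{align*}
Subtract $x$ and divide by $h$. The columns converge in norm, and
$\theta_h(x)$ is bounded and converges ultraweakly to $\theta(x)$.
\end{proof}

By a \emph{coefficient} we mean a step function
$g : \Rplus\to\ket{\khat}\otol\A$. Only constant coefficients are
needed for the Feynman--Kac theorem. A function $z : \Rplus\to\Hil$ is
called \emph{adapted} if $z_t\in\Hil_t$ for all $t$.

\begin{lemma}\label{Euler}
Let $g$ be a coefficient and put $G_s := \jt_s(g(s))$. For each
$h\ge0$ and $u\in\init$ there is a unique continuous adapted function
$t\mapsto y^h_tu$ such that
\begin{equation}\label{scheme}
y^h_tu = \Omega u + \Int_t\bigl(s\mapsto G_{[s]}\,y^h_{[s]}u\bigr)
\qquad (t\in\Rplus).
\end{equation}
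The operators $y^h_t : \init\to\Hil$ are bounded, uniformly in $h$ and
locally uniformly in $t$. As $h\to0$, $y^h_tu\to y_tu := y^0_tu$
locally uniformly in $t$.
\end{lemma}

\begin{proof}
Fix $R>0$, let $b := \sup_s\|g(s)\|$ and take $\lambda>2(1+R)b^2$. The
continuous adapted functions on $[0,R]$ form a Banach space under the
norm $\|z\|_\lambda := \sup_te^{-\lambda t}\|z_t\|$. By
Lemma~\ref{continuity}(b), the formula
$(K_hz)_t := \Int_t(s\mapsto G_{[s]}z_{[s]})$ defines an operator on
this space for each $h\ge0$. By \eqref{Ito},
\[
\|(K_hz)_t\|^2 \le (1+R)b^2\|z\|_\lambda^2\int_0^te^{2\lambda s}\,ds
\le \tfrac14e^{2\lambda t}\|z\|_\lambda^2,
\]
so $\|K_h\|\le\frac12$. Thus \eqref{scheme} has the unique solution
$y^hu = (1-K_h)^{-1}\Omega u$ on $[0,R]$, and
$\|y^hu\|_\lambda\le2\|u\|$. Furthermore
$y^hu - yu = (1-K_h)^{-1}(K_h-K_0)yu$, whence
\[
\|y^hu-yu\|_\lambda^2 \le
4(1+R)\int_0^R\|G_{[s]}y_{[s]}u - G_sy_su\|^2\,ds.
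\]
This tends to zero, since $s\mapsto G_sy_su$ is bounded and has only
finitely many discontinuities.
\end{proof}

By \eqref{weak Ito}, $yu$ is the only continuous adapted function for
which
\begin{equation}\label{weak y}
\ip{v\ve(e)}{y_tu-\Omega u} =
\int_0^t\ip{v\ve(e)}{j_s(E^{\wh e(s)}g(s))\,y_su}\,ds
\end{equation}
for all $v\in\init$, $e\in\mathbb{S}$ and $t\in\Rplus$.

Given coefficients $g_1$ and $g_2$, with corresponding solutions
$y^h_1$ and $y^h_2$, set
\[
\Phi^h_t(x) := (y^h_{1,t})^*\,j_t(x)\,y^h_{2,t}
\quad\text{and}\quad \Phi_t := \Phi^0_t \qquad (x\in\A).
\]
Note that $\Phi^h_0(x) = x$.

\begin{propn}\label{product}
\textup{(a)} If $h>0$ and $r\in h\mathbb{Z}_+$ then
\begin{equation}\label{steps}
y^h_{r+h} = J_r\bigl(T_h(g(r))\Omega^*\bigr)\,y^h_r
\quad\text{and}\quad
\Phi^h_{r+h} = \Phi^h_r\circ C_h[g_1(r),g_2(r)].
\end{equation}

\textup{(b)} If $h\to0$ and $x_h\to x$ ultraweakly then
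$\Phi^h_{[t]}(x_h)\to\Phi_t(x)$ ultraweakly for each $t$, with norm
bounds that are locally uniform in $t$.
\end{propn}

\begin{proof}
(a) For $a\in\A$, $l\in\ket{\noise}\otol\A$ and $\eta\in\Hil_r$,
\begin{equation}\label{two}
J_r(\Omega a\Omega^*)\eta = j_r(a)\eta \quad\text{and}\quad
J_r(h^{1/2}V_hl\Omega^*)\eta = a_{r,r+h}\,\jt_r(l)\eta.
\end{equation}
The first identity holds because
$\sigma_r(\ket{\ve(0)}\bra{\ve(0)})$ is the projection onto $\Hil_r$.
For the second, by linearity and normality we may take
$l = \ket{c}\ot a$. Then
$h^{1/2}V_hl\Omega^* = a\ot\ket{c_{[0,h[}}\bra{\ve(0)}$, and both
sides equal $a_{r,r+h}(c\ot j_r(a)\eta)$.

If $g(r) = \binom{k}{l}$ then \eqref{scheme} gives
$y^h_{r+h} = y^h_r + h\,j_r(k)y^h_r + a_{r,r+h}\jt_r(l)y^h_r$. By
\eqref{two}, this is the first identity in \eqref{steps}. Now put
$T_i := T_h(g_i(r))$. Since $j_{r+h} = J_r\circ j_h$ and $J_r$ is a
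*-homomorphism,
\[
\Phi^h_{r+h}(x)
= (y^h_{1,r})^*J_r\bigl(\Omega\,T_1^*j_h(x)T_2\,\Omega^*\bigr)y^h_{2,r}
= \Phi^h_r\bigl(T_1^*j_h(x)T_2\bigr),
\]
where the last step uses \eqref{two} again.

(b) By Lemma~\ref{Euler}, $y^h_{i,[t]}\to y_{i,t}$ strongly, with
locally uniform bounds. Apply Lemma~\ref{continuity}(a).
\end{proof}

\section{Feynman--Kac formulae}\label{s:FK}

The next result contains Theorem~8.1 of \cite{BLS1} and the
Feynman--Kac formula which accompanies it.

\begin{thm}\label{FK}
Let $j$ be a quantum stochastic flow on $\A$ with stochastic
derivative $\theta$. For $i = 1,2$, let $k_i\in\A$ and
$l_i\in\ket{\noise}\otol\A$, put $g_i := \binom{k_i}{l_i}$, and choose
$\beta_i\in\mathbb{R}$ with $k_i^*+k_i+l_i^*l_i\le\beta_i1$. Write
$C_h := C_h[g_1,g_2]$. Then the ultraweak limits
\[
\cP_t(x) := \lim_{h\to0^+}C_h^{\lfloor t/h\rfloor}(x)
\qquad (x\in\A,\ t\in\Rplus)
\]
exist and define an ultraweakly continuous semigroup of normal maps on
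$\A$ with $\|\cP_t\|_{\mathrm{cb}}\le e^{(\beta_1+\beta_2)t/2}$. Its
weak*-generator extends the map
\begin{equation}\label{generator}
x\mapsto\mathcal{L}(x) + l_1^*\delta(x) + l_1^*\pi(x)l_2
+ \delta^\dagger(x)l_2 + k_1^*x + xk_2 \qquad (x\in\Dom\theta).
\end{equation}
Furthermore\textup{:}
\begin{itemize}
\item[(a)] if $k_i^*+k_i+l_i^*l_i\le0$ for $i = 1,2$ then $\cP$ is
completely contractive\textup{;}
\item[(b)] if $k_1^*+l_1^*l_2+k_2 = 0$ then $\cP$ is unital\textup{;}
\item[(c)] if $k_1 = k_2$ and $l_1 = l_2$ then $\cP$ is completely
positive\textup{;}
\item[(d)] if $F_i\in B(\khat)\otol\A$ has first column $g_i$, for
$i = 1,2$, then
\[
\cP_t(x) = (Y^{F_1}_t\Omega)^*\,j_t(x)\,Y^{F_2}_t\Omega.
\]
In particular, when $Y^{F_1}$ is bounded,
$\cP_t(x) = \mathbb{E}\bigl[(Y^{F_1}_t)^*j_t(x)Y^{F_2}_t\bigr]$.
\end{itemize}
\end{thm}

\begin{proof}
Regard $g_1$ and $g_2$ as constant coefficients. By
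Proposition~\ref{product}, $\Phi^h_{nh} = C_h^n$ and
\begin{equation}\label{limit}
C_h^{\lfloor t/h\rfloor}(x_h)\to\Phi_t(x) = y_{1,t}^*\,j_t(x)\,y_{2,t}
\quad\text{whenever } h\to0 \text{ and } x_h\to x,
\end{equation}
in the ultraweak topology. Thus $\cP_t$ exists, maps $\A$ into $\A$
and equals $\Phi_t$. This formula shows that $\cP$ is normal and
ultraweakly continuous, and it gives (c). Taking
$x_h = C_h^{\lfloor t/h\rfloor}(x)$ in \eqref{limit}, we find that
\[
\cP_s(\cP_t(x))
= \lim_{h\to0}C_h^{\lfloor s/h\rfloor+\lfloor t/h\rfloor}(x)
= \lim_{h\to0}\Phi^h_{[s]+[t]}(x) = \cP_{s+t}(x),
\]
where the last equality holds by Lemmas~\ref{Euler}
and~\ref{continuity}(a), since $[s]+[t]\to s+t$. So $\cP$ is a
semigroup. Next,
\[
T_h(g_i)^*T_h(g_i) = 1 + h(k_i^*+k_i+l_i^*l_i) + h^2k_i^*k_i
\le e^{h\beta_i+h^2\|k_i\|^2}1
\]
and $\|C_h\|_{\mathrm{cb}}\le\|T_h(g_1)\|\,\|T_h(g_2)\|$. The cb norm
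is lower semicontinuous under pointwise ultraweak limits, so the bound
on $\|\cP_t\|_{\mathrm{cb}}$ follows, and with it (a).

Let $x\in\Dom\theta$ and $t>0$, and put $h := t/n$ and
$x_h := h^{-1}(C_h(x)-x)$. Then
\[
C_h^n(x) - x = h\sum_{m=0}^{n-1}C_h^m(x_h)
= \int_0^tC_h^{\lfloor s/h\rfloor}(x_h)\,ds.
\]
By Lemma~\ref{derivative}, $x_h$ converges ultraweakly as
$n\to\infty$ to $\gamma(x) := \gamma[g_1,g_2](x)$, which is the
element in \eqref{generator}. By \eqref{limit} and bounded
convergence,
\begin{equation}\label{integrated}
\cP_t(x) - x = \int_0^t\cP_s(\gamma(x))\,ds
\end{equation}
in the ultraweak sense. Hence $t^{-1}(\cP_t(x)-x)\to\gamma(x)$
ultraweakly as $t\to0^+$, which is the claim about the generator. As
$\theta(1) = 0$, we have $\gamma(1) = k_1^*+l_1^*l_2+k_2$, so
\eqref{integrated} also gives (b).

Finally, $t\mapsto Y^{F_i}_t\Omega u$ is continuous and adapted, and
\eqref{QSDE} with $f = 0$ is \eqref{weak y} for the coefficient
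$F_iE_{\wh0} = g_i$. Therefore $Y^{F_i}_t\Omega = y_{i,t}$, and (d)
follows.
\end{proof}

\begin{rems}
Taking $l_1 = l_2 = l$ and $k_1 = k_2 = iH-\frac12l^*l$, where
$H = H^*\in\A$, gives a completely positive Markov semigroup. This is
Corollary~8.2 of \cite{BLS1}.

The product formula holds on all of $\A$, whatever the size of
$\Dom\theta$. Convergence comes from Lemma~\ref{Euler}, in which only
the bounded columns $g_i$ appear. The unbounded map $\theta$ enters
just once, through its definition, in Lemma~\ref{derivative}.
\end{rems}

\section{Perturbations of flows}\label{s:pert}

Replacing the vacuum by an exponential vector only changes the
coefficient. Let $\Delta$ be the projection of $\khat$ onto $\noise$,
ampliated as needed, and let $\iota(x) := I_{\khat}\ot x$. For
$e,f\in\mathbb{S}$, set
\[
\chi_{e,f}(t) := \exp\int_t^\infty\ip{e(s)}{f(s)}\,ds,
\quad\text{so that}\quad
\chi_{e,f}' = -\ip{\wh e}{\Delta\wh f}\,\chi_{e,f}.
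\]

\begin{propn}\label{multiplier}
Each $F\in B(\khat)\otol\A$ has a unique perturbation process $Y$. For
$f\in\mathbb{S}$,
\begin{equation}\label{Y and y}
Y_tE_{\ve(f_{[0,t[})} = y^f_t,
\end{equation}
where $y^f$ solves \eqref{weak y} for the coefficient
$s\mapsto(F+\Delta)E_{\wh f(s)}$. If every $Y_t$ is bounded then
$Y_t\in\M$ and
\[
Y_{r+t} = J_r(Y_t)Y_r \qquad (r,t\in\Rplus).
\]
\end{propn}

\begin{proof}
Let $Y$ be any adapted family, and put $z_t := Y_tu\ve(f_{[0,t[})$.
Then $\|Y_tu\ve(f)\|^2 = \chi_{f,f}(t)\|z_t\|^2$ and
\[
\ip{v\ve(e)}{j_t(a)Y_tu\ve(f)} = \chi_{e,f}(t)\ip{v\ve(e)}{j_t(a)z_t}
\qquad (a\in\A).
\]
So $t\mapsto Y_tu\ve(f)$ is continuous if and only if $z$ is. In that
case, by the product rule, \eqref{QSDE} is equivalent to
\eqref{weak y} for $z$, with the stated coefficient. This proves
\eqref{Y and y} and uniqueness. Conversely, $y^f_t$ depends only on
$f_{[0,t[}$, so \eqref{Y and y} defines an adapted family, and this
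family is a perturbation process.

Let $y^{f,h}$ be the Euler approximation to $y^f$. By \eqref{steps},
$y^{f,h}_{nh}\Omega^*\in\M$, and so $y^f_t\Omega^*\in\M$. Thus
$E^{\ve(e)}Y_tE_{\ve(f)}\in\A$ for all $e$ and $f$, and $Y_t\in\M$ if
$Y_t$ is bounded. Now let $r>0$, $h := r/m$ and $f' := f(r+\cdot)$.
Since $J_{r+nh} = J_r\circ J_{nh}$, induction on $n$ using
\eqref{steps} gives
\[
y^{f,h}_{r+nh} = J_r\bigl(y^{f',h}_{nh}\Omega^*\bigr)\,y^{f,h}_r.
\]
Take $n = \lfloor t/h\rfloor$ and let $m\to\infty$. The normal
*-homomorphism $J_r$ is strongly continuous on bounded sets, so
$y^f_{r+t} = J_r(y^{f'}_t\Omega^*)y^f_r$. If $Y$ is bounded then, by
\eqref{Y and y}, this says that
\begin{align*}
Y_{r+t}E_{\ve(f_{[0,r+t[})}
&= J_r(Y_t)\,\sigma_r\bigl(\ket{\ve(f'_{[0,t[})}\bra{\ve(0)}\bigr)\,
 Y_rE_{\ve(f_{[0,r[})} \\
&= J_r(Y_t)Y_rE_{\ve(f_{[0,r+t[})}.
\end{align*}
Both $Y_{r+t}$ and $J_r(Y_t)Y_r$ act trivially on
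$\Fock_{[r+t,\infty[}$, so they are equal. The case $r = 0$ is
trivial.
\end{proof}

\begin{thm}\label{flows}
Let $F_1,F_2\in B(\khat)\otol\A$, and for $x\in\Dom\theta$ set
\[
\phi(x) := (1+\Delta F_1)^*\theta(x)(1+\Delta F_2)
+ F_1^*\iota(x) + \iota(x)F_2 + F_1^*\Delta\iota(x)F_2.
\]
Given $u_1,u_2\in\init$ and $f_1,f_2\in\mathbb{S}$, the functionals
\[
\kappa_t : a\mapsto
\ip{Y^{F_1}_tu_1\ve(f_1)}{j_t(a)Y^{F_2}_tu_2\ve(f_2)}
\]
satisfy
\[
\kappa_t(x) = \kappa_0(x) +
\int_0^t\kappa_s\bigl(E^{\wh f_1(s)}\phi(x)E_{\wh f_2(s)}\bigr)\,ds
\qquad (x\in\Dom\theta,\ t\in\Rplus).
\]
\end{thm}

\begin{proof}
Use the coefficients $g_i(s) := (F_i+\Delta)E_{\wh f_i(s)}$. By
\eqref{Y and y},
$\kappa_t(a) = \chi_{f_1,f_2}(t)\ip{u_1}{\Phi_t(a)u_2}$. For $t>0$ and
$h = t/n$, \eqref{steps} gives
\[
\Phi^h_t(x) - x = \int_0^t\Phi^h_{[s]}
\Bigl(h^{-1}\bigl(C_h[g_1([s]),g_2([s])](x)-x\bigr)\Bigr)\,ds.
\]
Each $g_i$ takes finitely many values and, unless $s$ is a jump point,
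$g_i([s]) = g_i(s)$ for large $n$. So Lemma~\ref{derivative},
Proposition~\ref{product}(b) and bounded convergence show that
\[
\Phi_t(x) - x = \int_0^t\Phi_s\bigl(\gamma[g_1(s),g_2(s)](x)\bigr)\,ds.
\]
Fix $s$, and write $c_i := f_i(s)$ and $g_i(s) = \binom{k_i}{l_i}$.
Then $\binom{1}{l_i} = (1+\Delta F_i)E_{\wh c_i}$, and the last three
terms of \eqref{gamma} have sum
\[
E^{\wh c_1}\bigl((F_1+\Delta)^*\Delta\iota(x)(F_2+\Delta)
+ F_1^*(1-\Delta)\iota(x) + \iota(x)(1-\Delta)F_2\bigr)E_{\wh c_2}.
\]
On expanding, we obtain
\[
\gamma[g_1(s),g_2(s)](x)
= E^{\wh c_1}\phi(x)E_{\wh c_2} + \ip{c_1}{c_2}x.
\]
The product rule, applied to $\chi_{f_1,f_2}(t)\ip{u_1}{\Phi_t(x)u_2}$,
removes the final term and completes the proof.
\end{proof}

\begin{rems}
When $Y^{F_1}$ is bounded, Theorem~\ref{flows} says that the process
$\psi_t := (Y^{F_1}_t)^*j_t(\cdot)Y^{F_2}_t$ is a weak solution of
$d\psi_t = \widetilde{\psi}_t\circ\phi\,d\Lambda_t$ on $\Dom\theta$.
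If $(Y^{F_1})^*$ is also strongly continuous then the integrand is
continuous on the exponential domain, so the solution is strong. This
is Theorem~7.1 of \cite{BLS1}.

The choice $F_1 = F_2 = 0$ shows that $j$ itself satisfies
$dj_t = \jt_t\circ\theta\,d\Lambda_t$ on $\Dom\theta$. The equation
from which the earlier proofs begin is thus a consequence of the
present argument.
\end{rems}

\end{document}
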